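\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Vaaler's conjecture for subspaces of $L_1$]{Vaaler's conjecture and reverse dual Loomis-Whitney inequalities for subspaces of $L_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vaaler conjectured in 1979 that every centrally symmetric convex body in $\R^n$ has a linear image $K$ such that
$$
|K\cap H|^\frac{1}{d}\geqslant|K|^\frac{1}{n}
$$
for every $d$-dimensional subspace $H$. We prove this for the unit ball of every $n$-dimensional subspace of $L_p$, $1\leqslant p\leqslant2$, for all $n$ and with one position serving for all $d$. It follows that these bodies satisfy the reverse dual Loomis-Whitney inequalities, for all uniform covers, with constant $1$. The main step is to show that the Lewis position of such a body is isotropic up to the factor $1.7$, whatever the dimension. We obtain this by writing $e^{-\|x\|}$ as a mixture of Gaussians driven by a Poisson process.
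\end{abstract}

\maketitle

\section{Introduction and notation}

Loomis and Whitney \cite{LW} bounded the volume of a convex body $K\subseteq\R^n$ from above in terms of its projections onto the coordinate hyperplanes. Meyer \cite{M} bounded it from below in terms of its coordinate sections. Neither inequality can be reversed in a prescribed basis, but both can be reversed in a basis adapted to $K$. For projections this was studied by Campi, Gritzmann and Gronchi \cite{CGG}, and the order of the best constant was found by Koldobsky, Saroglou and Zvavitch \cite{KSZ}. For sections the problem was raised by Feng, Huang and Li \cite{FHL}.

In \cite{AB}, Alonso-Guti\'errez and Brazitikos treated sections of all dimensions. Sets $S_1,\dots,S_m\subseteq[n]=\{1,\dots,n\}$ form a uniform cover $\mathcal S$ with weights $p_1,\dots,p_m>0$ if $\sum_{j:\,i\in S_j}p_j=1$ for each $i\in[n]$. Put $p=\sum_jp_j$ and
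$$
\tilde\Lambda_{\mathcal S}(K)=\min\frac{|K|^{p-1}}{\prod_{j=1}^m|K\cap H_j^\perp|^{p_j}},\qquad H_j={\rm span}\{w_i\,:\,i\in S_j\},
$$
where $\{w_i\}_{i=1}^n$ runs over the orthonormal bases of $\R^n$. Here and below $|\cdot|$ is the volume in the appropriate dimension, with $|\{0\}|=1$, and $G_{n,d}$ is the set of $d$-dimensional linear subspaces of $\R^n$. They proved that $\tilde\Lambda_{\mathcal S}(K)\leqslant(CL_K)^n$ if $K$ has barycentre $0$, where $L_K$ is the isotropic constant and $C$ is an absolute constant, which can be taken to be $2\sqrt3$ for the cover by singletons. For this cover they also showed that the supremum over centrally symmetric planar bodies is exactly $1$.

Klartag and Lehec \cite{KL}, using an estimate of Guan \cite{G}, have since proved that $L_K$ is bounded. A recent preprint \cite{O} gives the sharp bound, attained by the simplex, and explicit bounds for symmetric bodies can be found in \cite{KM}. Inserted in the theorem of \cite{AB}, all these results still leave a constant that grows exponentially with $n$.

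The planar case suggests that no loss should be needed for symmetric bodies. This would follow from a conjecture of Vaaler, which is older and stronger than the slicing problem. In \cite{V} he proved that all central sections of a cube of volume one have volume at least one, and that the same holds for products of Euclidean balls of volume one. His conjecture, in the form recorded in \cite{B2}, is that for every $1\leqslant d\leqslant n-1$, every centrally symmetric convex body in $\R^n$ has a linear image $K$ such that
\begin{equation}\label{eq:Vaaler}
|K\cap H|^\frac1d\geqslant|K|^\frac1n\qquad\textrm{for all }H\in G_{n,d}.
\end{equation}
Ball \cite{B1} proved the case $d=1$. Meyer and Pajor \cite{MP} proved \eqref{eq:Vaaler} for the unit ball $B_p^n$ of $\ell_p^n$ when $p\geqslant2$ or $p=1$. For $1<p<2$, hyperplane sections of $B_p^n$ were treated by Schmuckenschl\"ager \cite{S} and Barthe \cite{Ba}. We know of no earlier proof for all $d$, even for these bodies.

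In this paper we prove the conjecture for all polar zonoids, that is, for the unit balls $K$ of the norms of the form
\begin{equation}\label{eq:Norm}
\|x\|=\int_{S^{n-1}}|\langle x,u\rangle|\,d\mu(u),
\end{equation}
with $\mu$ a finite Borel measure. These are the unit balls of the $n$-dimensional subspaces of $L_1$. They include the unit balls of all $n$-dimensional subspaces of $L_p$ for $1\leqslant p\leqslant2$, all symmetric planar convex bodies, and the polar projection body of every convex body (see \cite{Bo}). We say that $K$ is in Lewis position if
\begin{equation}\label{eq:Lewis}
\int_{S^{n-1}}u\otimes u\,d\mu(u)=I_n.
\end{equation}
By a theorem of Lewis \cite{Le}, every polar zonoid has a linear image in this position.

\begin{thm}\label{thm:Vaaler}
Let $K\subseteq\R^n$ be a polar zonoid in Lewis position. Then, for every $1\leqslant d\leqslant n-1$ and every $H\in G_{n,d}$,
$$
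|K\cap H|^\frac1d\geqslant|K|^\frac1n.
$$
Equality holds if and only if $n=2$, $K$ is a square and $H$ is parallel to one of its sides. Furthermore, if $d\geqslant8$ or $n\geqslant22$, the inequality also holds for every isotropic polar zonoid.
\end{thm}

As a consequence, the exponential constant in the reverse dual Loomis-Whitney inequalities disappears for this class, in every position and for every cover.

\begin{cor}\label{cor:ReverseDual}
For every polar zonoid $K\subseteq\R^n$ there are an orthonormal basis $\{w_i\}_{i=1}^n$ and numbers $l_1,\dots,l_n>0$ with $\prod_{i=1}^nl_i=|K|$ such that
$$
|K\cap{\rm span}\{w_i\,:\,i\in J\}|\geqslant\prod_{i\in J}l_i\qquad\textrm{for all }J\subseteq[n].
$$
In particular, $\tilde\Lambda_{\mathcal S}(K)\leqslant1$ for every uniform cover $\mathcal S$ of $[n]$.
\end{cor}

\begin{rmk}
The first assertion is the box theorem of Bollob\'as and Thomason \cite{BT}, with sections in place of the larger projections and with a basis depending on $K$. By the planar result of \cite{AB}, the constant $1$ cannot be lowered when $n=2$.
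\end{rmk}

Sections of small dimension are easy to estimate in the Lewis position, and sections of small codimension are easy to estimate in the isotropic position. To use both estimates on the same subspace one has to compare the two positions in every direction. A bound on $L_K$ does not do this, since it controls only a determinant. The following theorem is the main ingredient of the paper.

\begin{thm}\label{thm:Covariance}
Let $K\subseteq\R^n$ be a polar zonoid in Lewis position. Then, for every $\theta\in S^{n-1}$,
$$
1\leqslant\left(\frac{(n+1)(n+2)}{|K|}\int_K\langle x,\theta\rangle^2dx\right)^\frac12<1.7.
$$
\end{thm}

\begin{rmk}
The quantity in the middle equals $\sqrt2$ for $B_1^n$, and tends to $\sqrt{\pi/2}$ for Euclidean balls. The size of the upper bound matters: our proof of Theorem \ref{thm:Vaaler} would fail with $2.1$ in place of $1.7$, even for large $n$.

By a theorem of Petty \cite{P}, a convex body is in minimal surface area position exactly when a multiple of its surface area measure satisfies \eqref{eq:Lewis}. So, for any convex body in that position, the polar projection body satisfies \eqref{eq:Vaaler}, and the axes of its ellipsoid of inertia have ratios smaller than $1.7$.
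\end{rmk}

We use that $e^{-\|x\|}$ is a mixture of Gaussians. This idea has a long history in the study of sections of $B_p^n$; see Koldobsky \cite{Ko}, Eskenazis, Nayar and Tkocz \cite{ENT}, and Nayar and Tkocz \cite{NT}. Eskenazis \cite{E} combined it with the Lewis position to study block sections for subspaces of $L_p$. What we add is a pair of identities for the random covariance matrix of the mixture, obtained from the Mecke formula, and the observation that they yield a closed inequality for the largest eigenvalue of its mean.

We do not settle Vaaler's conjecture for general symmetric bodies, and we do not determine the supremum of $\tilde\Lambda_{\mathcal S}$ over all of them. The method does not extend as it stands, because Lemma \ref{lem:SmallCodimension} below is false for cubes of large dimension.

Section \ref{sec:Preliminaries} lists the known results that we need. Theorem \ref{thm:Covariance} is proved in Section \ref{sec:Covariance}. In Section \ref{sec:Sections} we deduce Theorem \ref{thm:Vaaler} for $d\geqslant8$, and Section \ref{sec:LowDimension} covers the remaining dimensions and the equality case. Corollary \ref{cor:ReverseDual} is derived in Section \ref{sec:Covers}.

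\section{Preliminaries}\label{sec:Preliminaries}

We write $\|\cdot\|_2$ for the Euclidean norm and $\omega_d=\pi^{d/2}/\Gamma(1+\frac d2)$ for the volume of $B_2^d$. The mean of $|\theta_1|$ over $\theta\in S^{d-1}$ is
$$
m_d=\frac{\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{d+1}2)}.
$$

Let $K$ be the unit ball of a norm $\|\cdot\|$ on $\R^n$. For $H\in G_{n,d}$, integration in polar coordinates gives
\begin{equation}\label{eq:Polar}
\int_He^{-\|x\|}dx=d!\,|K\cap H|.
\end{equation}
Throughout, $X$ is a random vector with density $f(x)=e^{-\|x\|}/(n!\,|K|)$, $\Sigma$ is its covariance matrix, and $\sigma^2$ is the largest eigenvalue of $\Sigma$. Again by polar coordinates,
\begin{equation}\label{eq:Sigma}
\langle\Sigma\theta,\theta\rangle=\frac{(n+1)(n+2)}{|K|}\int_K\langle x,\theta\rangle^2dx.
\end{equation}
The body $K$ is isotropic if $|K|=1$ and $\Sigma$ is a multiple of $I_n$. Hence every isotropic linear image of $K$ is obtained from $\Sigma^{-1/2}K$ by a dilation and an orthogonal map. Neither operation affects \eqref{eq:Vaaler}.

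For $u\in S^{n-1}$ let $f_u(t)=\int_{u^\perp+tu}f$ be the density of $\langle X,u\rangle$. It is even, and it is log-concave by Pr\'ekopa's theorem. We will use the standard estimate
\begin{equation}\label{eq:LogConcave}
f_u(0)\,\E|\langle X,u\rangle|\leqslant\frac12.
\end{equation}
To see it, note that $f_u(t)-f_u(0)e^{-2f_u(0)t}$ has integral zero on $[0,\infty)$, and is first non-negative and then non-positive. Its integral against $t$ is therefore non-positive, which is \eqref{eq:LogConcave}.

If $K$ is a polar zonoid in Lewis position and $P_H$ is the orthogonal projection onto $H\in G_{n,d}$, then taking traces in \eqref{eq:Lewis} gives
\begin{equation}\label{eq:Traces}
\mu(S^{n-1})=n\quad\textrm{and}\quad\int_{S^{n-1}}\|P_Hu\|_2^2\,d\mu(u)=d.
\end{equation}
Ball \cite{B3} proved (see \cite{LYZ} for measures that are not discrete) that in this position
\begin{equation}\label{eq:Ball}
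|K|\leqslant|B_1^n|=\frac{2^n}{n!}.
\end{equation}

Finally, let $\eta$ be a Poisson process with $\sigma$-finite intensity measure $\lambda$. For non-negative measurable functions $g$ and $F$ we have the Laplace formula
\begin{equation}\label{eq:Laplace}
\E\exp\Big(-\sum_{z\in\eta}g(z)\Big)=\exp\Big(-\int(1-e^{-g})\,d\lambda\Big)
\end{equation}
and the Mecke formula
\begin{equation}\label{eq:Mecke}
\E\sum_{z\in\eta}F(z,\eta)=\int\E F(z,\eta+\delta_z)\,d\lambda(z).
\end{equation}
See \cite[Theorems 3.9 and 4.1]{LP}. The latter extends to signed $F$ when its right-hand side is finite for $|F|$.

\section{Proof of the covariance estimate}\label{sec:Covariance}

Let $K$ be a polar zonoid, with norm \eqref{eq:Norm}. Take a Poisson process $\eta$ on $(0,\infty)\times S^{n-1}$ with intensity $(2\pi)^{-1/2}t^{-3/2}\,dt\,d\mu(u)$, and write $\E_0$ for the corresponding expectation. Since $\int_0^\infty\min\{t,1\}t^{-3/2}dt<\infty$, the series
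$$
A=\sum_{(t,u)\in\eta}t\,u\otimes u
$$
converges almost surely. From \eqref{eq:Laplace} and $\int_0^\infty(1-e^{-ty^2/2})t^{-3/2}dt=\sqrt{2\pi}\,|y|$ we get
\begin{equation}\label{eq:Mixture}
\E_0\,e^{-\frac12\langle Ax,x\rangle}=e^{-\|x\|},\qquad x\in\R^n.
\end{equation}
Integrating in $x$ shows that $(2\pi)^{n/2}\,\E_0(\det A)^{-1/2}=n!\,|K|<\infty$. In particular $A$ is almost surely invertible. We set $C=A^{-1}$ and work from now on with the expectation
$$
\E\,Y=\frac{\E_0\big[Y(\det A)^{-1/2}\big]}{\E_0\big[(\det A)^{-1/2}\big]}.
$$
Then \eqref{eq:Mixture} says that $f(x)=\E\,\gamma_C(x)$ for all $x$, where $\gamma_C$ is the centered Gaussian density with covariance $C$. Consequently $\Sigma=\E\,C$. With the notation
$$
s_u=\langle Cu,u\rangle^\frac12,\qquad b=\sqrt{\frac\pi2},
$$
we also have, for every $u\in S^{n-1}$,
\begin{equation}\label{eq:Moments}
\E\,s_u^{-1}=2b\,f_u(0),\qquad\E\,s_u=b\,\E|\langle X,u\rangle|,\qquad\E\,s_u^2\leqslant\sigma^2.
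\end{equation}

We start with the two identities mentioned in the introduction.

\begin{lemma}\label{lem:Identities}
For every $\theta\in S^{n-1}$,
\begin{align}
\int_{S^{n-1}}\E\,\frac{\langle C\theta,u\rangle\langle\theta,u\rangle}{s_u}\,d\mu(u)&=b,\label{eq:FirstIdentity}\\
\int_{S^{n-1}}\E\,\frac{\langle C\theta,u\rangle^2}{s_u}\,d\mu(u)&=\frac{3b}2\langle\Sigma\theta,\theta\rangle.\label{eq:SecondIdentity}
\end{align}
\end{lemma}

\begin{proof}
Adding the point $(t,u)$ to $\eta$ replaces $A$ by $A'=A+t\,u\otimes u$, and
$$
\det A'=(1+ts_u^2)\det A,\qquad(A')^{-1}u=\frac{Cu}{1+ts_u^2}.
$$
For $j\in\{1,2\}$ we apply \eqref{eq:Mecke} to $t\langle C\theta,u\rangle^j\langle\theta,u\rangle^{2-j}(\det A)^{-1/2}$. This gives
\begin{multline*}
\E\sum_{(t,u)\in\eta}t\langle C\theta,u\rangle^j\langle\theta,u\rangle^{2-j}\\
=\frac1{2b}\int_{S^{n-1}}\E\left[\langle C\theta,u\rangle^j\langle\theta,u\rangle^{2-j}\int_0^\infty\frac{dt}{\sqrt t\,(1+ts_u^2)^{j+\frac12}}\right]d\mu(u).
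\end{multline*}
The inner integral is $B(\frac12,j)/s_u$, which is $2/s_u$ for $j=1$ and $4/(3s_u)$ for $j=2$. For $j=2$ all terms are non-negative. For $j=1$ the use of \eqref{eq:Mecke} is justified because $|\langle C\theta,u\rangle|/s_u\leqslant s_\theta$ and $\E\,s_\theta<\infty$.

By the definition of $A$, the sum on the left equals $\langle AC\theta,\theta\rangle=1$ if $j=1$, and $\langle AC\theta,C\theta\rangle=\langle C\theta,\theta\rangle$ if $j=2$. Both identities follow.
\end{proof}

The next lemma contains the lower bound in Theorem \ref{thm:Covariance}. It will also be needed for the upper bound.

\begin{lemma}\label{lem:Fisher}
If $K$ is in Lewis position, then $f_\theta(0)\leqslant\frac12$ and $\langle\Sigma\theta,\theta\rangle\geqslant1$ for every $\theta\in S^{n-1}$.
\end{lemma}

\begin{proof}
Let $M=\sup_uf_u(0)$, which is finite by \eqref{eq:Polar}. Fix $\theta$. At almost every $x$, the derivative of the norm in the direction $\theta$ is
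$$
D(x)=\int_{S^{n-1}}\langle\theta,u\rangle\sgn\langle x,u\rangle\,d\mu(u),
$$
and $\partial_\theta f=-Df$. The function $f$ is Lipschitz and decays exponentially, together with its gradient. The divergence theorem on the two half-spaces bounded by $u^\perp$ therefore gives
\begin{equation}\label{eq:Divergence}
\E\big[D(X)\sgn\langle X,u\rangle\big]=2\langle\theta,u\rangle f_u(0).
\end{equation}
Multiplying by $\langle\theta,u\rangle$, integrating with respect to $\mu$ and using \eqref{eq:Lewis}, we find
$$
\E\,D(X)^2=2\int_{S^{n-1}}\langle\theta,u\rangle^2f_u(0)\,d\mu(u)\leqslant2M.
$$
Now \eqref{eq:Divergence} with $u=\theta$ and the Cauchy-Schwarz inequality give $2f_\theta(0)\leqslant\sqrt{2M}$. Since $\theta$ is arbitrary, $M\leqslant\frac12$, and hence $\E\,D(X)^2\leqslant1$. A last integration by parts yields
$$
1=\E\big[D(X)\langle X,\theta\rangle\big]\leqslant\langle\Sigma\theta,\theta\rangle^\frac12,
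$$
which is the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Covariance}]
By \eqref{eq:Sigma} and Lemma \ref{lem:Fisher}, it remains to show that $\sigma<1.7$. Choose $\theta\in S^{n-1}$ with $\langle\Sigma\theta,\theta\rangle=\sigma^2$. Condition \eqref{eq:Lewis} gives
\begin{equation}\label{eq:ThirdIdentity}
\int_{S^{n-1}}\E\,\langle C\theta,u\rangle\langle\theta,u\rangle\,d\mu(u)=\sigma^2,\qquad\int_{S^{n-1}}\langle\theta,u\rangle^2d\mu(u)=1.
\end{equation}
We expand a square and evaluate its terms with \eqref{eq:SecondIdentity}, \eqref{eq:FirstIdentity} and \eqref{eq:ThirdIdentity}:
\begin{equation}\label{eq:Square}
\begin{split}
0&\leqslant\int_{S^{n-1}}\E\,\frac{\big(\langle C\theta,u\rangle+(\frac32-2bs_u)\langle\theta,u\rangle\big)^2}{s_u}\,d\mu(u)\\
&=\frac{3b}2\sigma^2+3b-4b\sigma^2-6b\\
&\qquad+\int_{S^{n-1}}\Big(\frac94\,\E\,s_u^{-1}+4b^2\,\E\,s_u\Big)\langle\theta,u\rangle^2d\mu(u).
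\end{split}
\end{equation}

To bound the last integral, fix $u$ and let $y=\E\,s_u$. By \eqref{eq:Moments} we have $y\leqslant\sigma$. Moreover, \eqref{eq:Moments} and Lemma \ref{lem:Fisher} give $\E\,s_u^{-1}\leqslant b$, while \eqref{eq:Moments} and \eqref{eq:LogConcave} give $\E\,s_u^{-1}\leqslant b^2/y$. The function
$$
y\mapsto\frac94\min\Big\{b,\frac{b^2}y\Big\}+4b^2y
$$
is increasing, since its derivative is at least $4b^2-\frac94>0$. Therefore
$$
\frac94\,\E\,s_u^{-1}+4b^2\,\E\,s_u\leqslant\frac{9b^2}{4\sigma}+4b^2\sigma.
$$
We insert this in \eqref{eq:Square} and divide by $b$, to obtain
$$
\frac52\sigma^2+3-b\Big(4\sigma+\frac9{4\sigma}\Big)\leqslant0.
$$
As $b<1.254$, the left-hand side is increasing in $\sigma$ on $[1.7,\infty)$, and at $\sigma=1.7$ it is larger than $10.225-1.254\cdot8.124>0$. Hence $\sigma<1.7$.
\end{proof}

\section{Proof of the inequality for sections}\label{sec:Sections}

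We combine two lower bounds for $|K\cap H|$. To state them, define
$$
a_d=\frac{\omega_d^{1/d}}{m_d\sqrt d}\quad(d\geqslant1),\qquad q_{n,d}=\frac1{\sqrt n}\left(\frac{n!}{d!}\right)^\frac1{n-d}\quad(0\leqslant d<n).
$$
The first bound is the usual estimate of the volume by the mean of the norm.

\begin{lemma}\label{lem:SmallDimension}
If $K\subseteq\R^n$ is a polar zonoid in Lewis position and $H\in G_{n,d}$, then $|K\cap H|^{1/d}\geqslant a_d/\sqrt n$.
\end{lemma}

\begin{proof}
Let $\tau$ be the uniform probability measure on $S^{n-1}\cap H$. By the Cauchy-Schwarz inequality and \eqref{eq:Traces},
$$
\int\|\theta\|\,d\tau(\theta)=m_d\int_{S^{n-1}}\|P_Hu\|_2\,d\mu(u)\leqslant m_d\sqrt{nd}.
$$
Jensen's inequality now gives $|K\cap H|=\omega_d\int\|\theta\|^{-d}d\tau\geqslant\omega_d(m_d\sqrt{nd})^{-d}$.
\end{proof}

The second bound holds in any position.

\begin{lemma}\label{lem:SmallCodimension}
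If $K\subseteq\R^n$ is a polar zonoid, $1\leqslant d\leqslant n-1$ and $H\in G_{n,d}$, then
$$
|K\cap H|\geqslant\left(\frac{q_{n,d}\sqrt n}{\sqrt{2\pi}\,\sigma}\right)^{n-d}|K|.
$$
\end{lemma}

\begin{proof}
Let $k=n-d$ and let $C'$ be the compression of $C$ to $H^\perp$. The integral of $\gamma_C$ over $H$ is the density at $0$ of a centered Gaussian vector in $H^\perp$ with covariance $C'$. Hence, by \eqref{eq:Polar}, the arithmetic-geometric mean inequality and Jensen's inequality,
$$
\frac{d!\,|K\cap H|}{n!\,|K|}=\E\det(2\pi C')^{-\frac12}\geqslant\E\Big(\frac{2\pi}k\,{\rm tr}\,C'\Big)^{-\frac k2}\geqslant(2\pi\sigma^2)^{-\frac k2}.
$$
This is the assertion, since $n!/d!=(q_{n,d}\sqrt n)^k$.
\end{proof}

\begin{proposition}\label{prop:Sections}
Let $K\subseteq\R^n$ be a polar zonoid which is either in Lewis position or isotropic. For every $1\leqslant d\leqslant n-1$ and $H\in G_{n,d}$,
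$$
\frac{|K\cap H|^{1/d}}{|K|^{1/n}}\geqslant\left(\frac{a_d\,q_{n,d}}{1.7\sqrt{2\pi}}\right)^{1-\frac dn}.
$$
\end{proposition}

\begin{proof}
Suppose first that $K$ is in Lewis position. Raise the inequality of Lemma \ref{lem:SmallDimension} to the power $n-d$ and multiply it by that of Lemma \ref{lem:SmallCodimension}. The result is
\begin{equation}\label{eq:Product}
|K\cap H|^\frac nd\geqslant\left(\frac{a_d\,q_{n,d}}{\sqrt{2\pi}\,\sigma}\right)^{n-d}|K|,
\end{equation}
and $\sigma<1.7$ by Theorem \ref{thm:Covariance}.

For the isotropic case, keep $K$, $\Sigma$ and $\sigma$ as above and consider $K'=\Sigma^{-1/2}K$. The covariance matrix associated with $K'$ is $I_n$, so Lemma \ref{lem:SmallCodimension} holds for $K'$ with $1$ in place of $\sigma$. On the other hand, $\Sigma^{1/2}$ is $\sigma$-Lipschitz and maps $K'\cap H$ onto $K\cap\Sigma^{1/2}H$. Thus Lemma \ref{lem:SmallDimension} gives $|K'\cap H|^{1/d}\geqslant a_d/(\sigma\sqrt n)$. Multiplying as before, we get \eqref{eq:Product} for $K'$.
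\end{proof}

It remains to estimate the constants. The dependence on $n$ is monotone.

\begin{lemma}\label{lem:Monotone}
For fixed $d\geqslant0$, the sequence $(q_{n,d})_{n>d}$ is non-decreasing. In particular, $q_{n,d}\geqslant q_{d+1,d}=\sqrt{d+1}$.
\end{lemma}

\begin{proof}
Let $k=n-d$ and let $g_n=\sqrt n\,q_{n,d}$, the geometric mean of $d+1,\dots,n$. We compare it with the arithmetic mean and use Bernoulli's inequality with exponent $\frac{k+1}2\geqslant1$:
$$
g_n\leqslant(n+1)\Big(1-\frac{k+1}{2(n+1)}\Big)\leqslant(n+1)\Big(\frac n{n+1}\Big)^\frac{k+1}2.
$$
Hence $g_{n+1}^{k+1}=(n+1)g_n^k\geqslant g_n^{k+1}\left(\frac{n+1}n\right)^{(k+1)/2}$, that is, $q_{n+1,d}\geqslant q_{n,d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Vaaler} for $d\geqslant8$]
By Proposition \ref{prop:Sections} and Lemma \ref{lem:Monotone}, the inequality is strict in both positions as soon as
\begin{equation}\label{eq:Threshold}
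a_d\sqrt{d+1}>1.7\sqrt{2\pi}=4.2612\ldots
\end{equation}
For $d=8$ we have $\omega_8=\pi^4/24$ and $m_8=32/(35\pi)$, so $a_8>1.447$ and \eqref{eq:Threshold} holds.

Let $d\geqslant9$. The log-convexity of $\Gamma$ gives $\Gamma(\frac d2+1)^2\leqslant\Gamma(\frac{d+1}2)\Gamma(\frac{d+3}2)$, which reads $m_d^{-1}\geqslant\sqrt{\pi/2}\,d/\sqrt{d+1}$. Together with Stirling's bound $\Gamma(1+x)\leqslant\sqrt{2\pi x}\,(x/e)^xe^{1/(12x)}$, this yields
$$
\frac{a_d\sqrt{d+1}}{\sqrt{2\pi}}\geqslant\frac{\sqrt d\,\omega_d^{1/d}}2\geqslant\sqrt{\frac{\pi e}2}\,\exp\Big(-\frac{\log(\pi d)}{2d}-\frac1{6d^2}\Big).
$$
The right-hand side increases with $d$ and equals $1.712\ldots$ at $d=9$. This proves \eqref{eq:Threshold}.
\end{proof}

\section{Low-dimensional sections and the planar case}\label{sec:LowDimension}

For $d\leqslant7$, Lemma \ref{lem:Monotone} reduces the theorem to the values in the following table. Decimals are rounded down.

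\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|ccccccc}
$d$&$1$&$2$&$3$&$4$&$5$&$6$&$7$\\\hline
$\omega_d$&$2$&$\pi$&$\frac{4\pi}3$&$\frac{\pi^2}2$&$\frac{8\pi^2}{15}$&$\frac{\pi^3}6$&$\frac{16\pi^3}{105}$\\
$m_d$&$1$&$\frac2\pi$&$\frac12$&$\frac4{3\pi}$&$\frac38$&$\frac{16}{15\pi}$&$\frac5{16}$\\
$a_d$&$2$&$1.968$&$1.861$&$1.755$&$1.662$&$1.580$&$1.509$\\
$q_{d+1,0}$&$1$&$1.049$&$1.106$&$1.165$&$1.222$&$1.277$&$1.330$\\
$q_{22,d}$&$2.143$&$2.324$&$2.487$&$2.639$&$2.784$&$2.923$&$3.057$
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:Vaaler} for $d\leqslant7$]
If $K$ is isotropic and $n\geqslant22$, the table gives $a_dq_{n,d}\geqslant a_dq_{22,d}>4.28>1.7\sqrt{2\pi}$, and Proposition \ref{prop:Sections} applies.

Let now $K$ be in Lewis position, with $n>d$ arbitrary. Ball's inequality \eqref{eq:Ball} says that $|K|^{1/n}\leqslant2/(q_{n,0}\sqrt n)$. By Lemmas \ref{lem:SmallDimension} and \ref{lem:Monotone},
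$$
\frac{|K\cap H|^{1/d}}{|K|^{1/n}}\geqslant\frac{a_d\,q_{n,0}}2\geqslant\frac{a_d\,q_{d+1,0}}2.
$$
According to the table, the last quantity equals $1$ for $d=1$ and is larger than $1$ for $2\leqslant d\leqslant7$. This proves the inequality. It is also strict for $d=1$ and $n\geqslant3$, because then $q_{n,0}\geqslant q_{3,0}>1$.

So equality is possible only in the plane. Let $n=2$ and let $H$ be spanned by $\theta\in S^1$. The estimates above read
$$
|K\cap H|=\frac2{\|\theta\|}\geqslant\sqrt2\geqslant|K|^\frac12.
$$
If equality holds, then $\int|\langle\theta,u\rangle|\,d\mu=\sqrt2$. By \eqref{eq:Traces} and the equality case of the Cauchy-Schwarz inequality, $|\langle\theta,u\rangle|=1/\sqrt2$ for $\mu$-almost every $u$. Thus $\mu$ is carried by $\{\pm v_1,\pm v_2\}$, where $v_1,v_2$ are orthonormal and $\theta=(v_1+v_2)/\sqrt2$. By \eqref{eq:Lewis}, each pair $\{\pm v_i\}$ has mass $1$. Hence $K={\rm conv}\{\pm v_1,\pm v_2\}$ is a square with a side parallel to $H$. Conversely, such a square clearly gives equality.
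\end{proof}

\section{Reverse dual Loomis-Whitney inequalities}\label{sec:Covers}

We pass to an arbitrary position as in \cite{AB}, by choosing a basis which diagonalizes the normalizing map.

\begin{proof}[Proof of Corollary \ref{cor:ReverseDual}]
Write $K=TK_0$, with $K_0$ in Lewis position. Orthogonal maps preserve this position, so by the polar decomposition we may take $T$ symmetric and positive definite. Let $\{w_i\}_{i=1}^n$ be an orthonormal basis with $Tw_i=t_iw_i$, and set $l_i=t_i|K_0|^{1/n}$. Then $\prod_{i=1}^nl_i=|K|$. For $J\subseteq[n]$, the subspace $E_J={\rm span}\{w_i\,:\,i\in J\}$ is invariant under $T$, and Theorem \ref{thm:Vaaler} gives
$$
|K\cap E_J|=|K_0\cap E_J|\prod_{i\in J}t_i\geqslant\prod_{i\in J}l_i.
$$
For $J=\emptyset$ and $J=[n]$ this is an equality.

Finally, let $\mathcal S=(S_1,\dots,S_m)$ be a uniform cover with weights $p_1,\dots,p_m$. Since $H_j^\perp=E_{[n]\setminus S_j}$ and $\sum_{j:\,i\notin S_j}p_j=p-1$ for every $i$, we conclude that
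$$
\prod_{j=1}^m|K\cap H_j^\perp|^{p_j}\geqslant\prod_{i=1}^nl_i^{\,p-1}=|K|^{p-1}.
$$
Therefore $\tilde\Lambda_{\mathcal S}(K)\leqslant1$.
\end{proof}

\begin{rmk}
If $n\geqslant22$, we may take $K_0$ isotropic instead. The basis is then given by the principal axes of inertia of $K$, which is the basis used in \cite{AB}.
\end{rmk}

\end{document}
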